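\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hy}{\mathbf H}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\e}{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\partial}

\begin{document}

\title[Open manifolds with and without nonpositive curvature]
{Open manifolds with and without nonpositive curvature in a tangential homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonpositive curvature, tameness, fundamental group at infinity}

\begin{abstract}
Belegradek proved an obstruction theorem and a structure theorem for open
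nonpositively curved manifolds whose fundamental group is forced to preserve a
Busemann function. We decide whether they need this hypothesis.
(1) The obstruction theorem holds for every nontrivial group: if an open
aspherical $n$-manifold, $n\ge 4$, is not contractible and has the homotopy type
of a finite complex of codimension $\ge 3$, then its tangential homotopy type
contains a continuum of manifolds with universal cover $\R^n$ that carry no
complete metric of nonpositive curvature.
(2) The structure theorem fails in every dimension $n\ge 4$, and so does
tameness: one such tangential homotopy type contains a continuum of complete
nonpositively curved manifolds. For $n=4$ they have finitely generated free
fundamental group and curvature arbitrarily close to $-1$.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds are smooth and, apart from boundaries, connected. A \emph{manifold of
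$K\le 0$} is a complete Riemannian manifold of nonpositive sectional curvature.
We say that a manifold is \emph{covered by $\R^n$} when its universal cover is
diffeomorphic to $\R^n$, and \emph{tame} when it is homeomorphic to the interior
of a compact manifold. Two $n$-manifolds have the same \emph{tangential homotopy
type} if some homotopy equivalence between them preserves the stable tangent
bundle.

An $n$-manifold of $K\le 0$ is covered by $\R^n$, and this condition alone rules
out many open aspherical manifolds~\cite{B2}. In~\cite{B1} Belegradek went
beyond it. Suppose that $G$ is a nontrivial group all of whose properly
discontinuous isometric actions on Hadamard manifolds preserve a Busemann
function. Let $V$ be an open $K(G,1)$ manifold of dimension $n\ge5$ that is
homotopy equivalent to a finite complex of dimension $\le n-3$. Using work of
Guilbault~\cite{Gui}, he proved:
\begin{enumerate}
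\item[(S)] if $V$ has $K\le 0$, then $V$ is the interior of a regular
neighborhood of a finite complex of codimension $\ge 3$;
\item[(O)] the tangential homotopy type of $V$ contains infinitely many
manifolds that are covered by $\R^n$ and admit no metric of $K\le 0$.
\end{enumerate}
Under a further condition on $G$ he obtained a continuum in (O). The hypothesis
on $G$ excludes, for instance, every nontrivial group that acts geometrically on
a Hadamard manifold, and every nontrivial free group. Our first result removes
it from (O), together with the further condition.

\begin{thm}\label{thm: obstruction}
Let $V$ be an open aspherical $n$-manifold with $n\ge 4$ and $\pi_1(V)\ne 1$.
Assume one of the following:
\begin{enumerate}
\item[(a)] $V$ is homotopy equivalent to a finite complex of dimension $\le n-3$;
\item[(b)] $V$ is the interior of a compact manifold and is covered by $\R^n$;
\item[(c)] $V$ is the product of $\R$ and another manifold.
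\end{enumerate}
Then the tangential homotopy type of $V$ contains a continuum of pairwise
nonhomeomorphic manifolds, each of which is covered by $\R^n$ and has no finite
cover homeomorphic to a manifold of $K\le 0$.
\end{thm}

The condition $\pi_1(V)\neq1$ is clearly necessary. A countable group of finite
cohomological dimension is the fundamental group of an aspherical
manifold~\cite[Appendix A]{B1}, so case (c) gives:

\begin{cor}
If $G$ is any nontrivial countable group of finite cohomological dimension, then
for all large $n$ there is a continuum of homeomorphism types of $K(G,1)$
manifolds that are covered by $\R^n$ and admit no metric of $K\le 0$.
\end{cor}

Statement (S) behaves in the opposite way. It implies that the manifolds of
$K\le0$ in question are tame, and so form only countably many homeomorphism
types. Even this fails for general groups. Write $\T^m$ for the $m$-torus.

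\begin{thm}\label{thm: continuum}
For every $\e>0$ there is an integer $r$ such that the tangential homotopy type
of the interior of the boundary connected sum of $r$ copies of $S^1\times D^3$
contains a continuum of pairwise nonhomeomorphic $4$-manifolds with complete
metrics of curvature in $[-1-\e,-1]$. They remain pairwise nonhomeomorphic after
multiplication by $\T^m$, for any $m$.
\end{thm}

There are only countably many compact topological manifolds~\cite{CK}. Taking
$m=n-4$, and writing $F_r$ for the free group of rank $r$, we get:

\begin{cor}\label{cor: nontame}
For every $n\ge4$ there is a continuum of pairwise nonhomeomorphic
$n$-manifolds of $K\le0$ that are not tame, lie in one tangential homotopy type,
and are homotopy equivalent to a finite complex of dimension $n-3$. Their
fundamental group is $F_r\times\Z^{n-4}$.
\end{cor}

For $n\ge5$ these groups have infinite center and fix a point at infinity, so
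neither property can replace the invariant Busemann function in (S). The case
$n=5$ lies in the stable range, where for the groups of~\cite{B1} a tangential
homotopy type contains at most one manifold of $K\le0$~\cite[Corollary 1.6]{B1}.

We next compare Theorem~\ref{thm: continuum} with what was known. In dimension
three a negatively pinched manifold with finitely generated fundamental group is
tame; this is Bowditch's extension~\cite{Bow} of the theorem of Agol and
Calegari--Gabai. In dimension four there are hyperbolic manifolds whose
fundamental groups are finitely generated but not finitely
presented~\cite{KP,BM}, and these fail to be tame for homotopical reasons.
Kapovich~\cite{Kap} found a finitely generated free Kleinian group in dimension
four with infinitely many cusps. I have not found in the literature an example of
a manifold of $K\le0$ that has the homotopy type of a finite complex and is shown
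not to be tame.

The proofs borrow several ideas. Nonpositively curved manifolds with infinite
cyclic fundamental group are restricted in~\cite[Corollary 1.5]{B1}, and
in~\cite[Section 2]{B3} this is applied to a fake solid torus of Scott and
Tucker. Attaching the product of a circle and a contractible manifold along a
loop is the construction of~\cite[Section 6]{B1}. In
Theorem~\ref{thm: obstruction} we apply the restriction to a cyclic \emph{cover}
of such a manifold, which makes the rest of the group irrelevant, and we use
Whitehead manifolds like those of McMillan~\cite{McM} to get a continuum.

Theorem~\ref{thm: continuum} starts from a free Kleinian group whose limit set is
a wild Cantor set. Such groups go back to Bestvina--Cooper~\cite{BC}; see also the
fake Schottky groups of Gusevskii--Klimenko~\cite{GK}. No novelty is claimed for
this ingredient, and we prove the version we need using a necklace of balls, as
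in~\cite{GLT}. We insert its quotient, at an arbitrary set of sites, into the
product of $\R$ and an infinite cyclic cover of a fibered hyperbolic
$3$-manifold. Such covers are the basic tool of~\cite{KP,BM,Kap}. A single
insertion resembles the cobordisms of Apanasov--Tetenov~\cite{AT}, and the metric
is adjusted by a slow interpolation in the manner of Farrell--Jones~\cite{FJ}.

Our methods leave the following open, as well as the case $n=3$ of
Theorem~\ref{thm: obstruction}.

\begin{quest}
Does \textup{(S)} hold for all groups in codimension $\ge4$, for example for free
groups when $n\ge5$? Can the manifolds in Theorem~\ref{thm: continuum} have
constant curvature?
\end{quest}

Section~\ref{sec: covers} introduces the property of covering spaces on which
both proofs rest. Theorem~\ref{thm: obstruction} is proved in
Section~\ref{sec: without}, using group theory collected in
Appendix~\ref{sec: roots}. The Kleinian group is constructed in
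Section~\ref{sec: kleinian}, and Theorem~\ref{thm: continuum} is proved in
Section~\ref{sec: with}.

\section{Covers that are incompressible at infinity}\label{sec: covers}

Call an open manifold $M$ \emph{incompressible at infinity} if every compact set
$C\subset M$ lies in a compact set $C'$ such that any loop in $M\setminus C'$
that is null-homotopic in $M$ is null-homotopic in $M\setminus C$. This is a
homeomorphism invariant, and it holds for $M\times\T^m$ if and only if it holds
for $M$. The interior of a compact manifold $N$ is incompressible at infinity
exactly when all components of $\d N$ are $\pi_1$-injective.

\begin{lem}\label{lem: cyclic}
If $M$ is an $n$-manifold of $K\le0$ with $n\ge4$ and $\pi_1(M)\cong\Z$, then $M$
is incompressible at infinity.
\end{lem}

\begin{proof}
If the generator of $\pi_1(M)$ is axial, then $M$ is a vector bundle of rank
$\ge3$ over a closed geodesic, and this bundle has a trivial line summand. If the
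generator is parabolic, it preserves a Busemann function~\cite[Lemma 2.2]{B1},
and the gradient flow of that function splits off a line. In either case
$M\cong\R\times Y$, where $Y$ is an open $(n-1)$-manifold homotopy equivalent to
a circle.

Every finite cover $Y'$ of $Y$ has one end, because
$H^1_c(Y';\Z/2)\cong H_{n-2}(Y';\Z/2)=0$. So $Y$ is exhausted by compact sets $D$
with connected complement. For such $D$ the map $\pi_1(Y\setminus D)\to\pi_1(Y)$
is onto: if its image were in $d\Z$ with $d\ge2$, the $d$-fold cover would have
at least $d$ ends.

The complement of $[-k,k]\times D$ in $M$ is the union of the two open sets
\[
O_\pm=\{(t,y): \pm t>k\ \text{ or }\ y\notin D\}.
\]
Both inclusions $O_\pm\to M$ are homotopy equivalences, and
$O_+\cap O_-=\R\times(Y\setminus D)$ is connected and $\pi_1$-surjective in $M$.
By van Kampen's theorem $\pi_1(O_+\cup O_-)\to\pi_1(M)$ is an isomorphism.
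\end{proof}

\begin{lem}\label{lem: convex}
Let $C$ be a compact, connected, locally convex subset of a manifold $V$ of
$K\le0$. Then $\pi_1(C)$ injects into $\pi_1(V)$, and for all small $\delta>0$
the corresponding cover of $V$ is homeomorphic to the open
$\delta$-neighborhood of $C$ in $V$.
\end{lem}

\begin{proof}
A component $\widetilde C$ of the preimage of $C$ in the universal cover
$\widetilde V$ is convex~\cite[II.4.14]{BH}, so its stabilizer is $\pi_1(C)$.
Reparametrizing the rays along which the distance to $\widetilde C$ grows at unit
speed gives a $\pi_1(C)$-equivariant homeomorphism from $\widetilde V$ to the
open $\delta$-neighborhood of $\widetilde C$. Since $C$ is compact, for small
$\delta$ the neighborhoods of distinct components are disjoint.
\end{proof}

\section{Manifolds without nonpositive curvature}\label{sec: without}

Let $\a$ be a nonempty set of primes, and let $q_1,q_2,\dots$ be a sequence in
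$\a$ that takes each value in $\a$ infinitely often. Form solid tori
\[
T_1\subset T_1'\subset T_2\subset T_2'\subset\cdots,
\]
where the core of $T_k$ is a cable winding $q_k$ times along $T_k'$, and the core
of $T_k'$ is the Whitehead curve in $T_{k+1}$. Their union $W$ is a contractible
open $3$-manifold. Put $G_k=\pi_1(W\setminus T_k)$. The following is proved in
Appendix~\ref{sec: roots}.

\begin{lem}\label{lem: roots}
The groups $G_k$ are nontrivial, and the maps $G_{k+1}\to G_k$ are injective.
Moreover:
\begin{enumerate}
\item an element of $G_k$ that is conjugate into $G_m$ for all $m>k$ is trivial;
\item for a prime $p$, the group $G_k$ contains elements $a\neq b$ with
$a^p=b^p$ if and only if $p\in\a$.
\end{enumerate}
\end{lem}

Choose a closed neighborhood $E=D^2\times[0,\infty)$ of a proper ray in $W$ with
$E\cap T_1=\emptyset$ and $E\cap T_k=D^2\times[0,k]$ for $k\ge2$. Let $W^+$ be the
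closure of $W\setminus E$; corners are smoothed as usual. Then $W^+$ is
contractible, with boundary $\d E\cong\R^2$.

We use two known facts. The product of $\R$ and a contractible open
$(n-1)$-manifold is diffeomorphic to $\R^n$; see~\cite[Remark 5.3]{B1} for
references. An $n$-manifold with interior $\R^n$ and boundary $\R^{n-1}$ is
diffeomorphic to a half-space if $n\ge4$~\cite[Corollary 9.3]{CKS}. Together they
give a diffeomorphism, restricting to the identity on the boundary,
\begin{equation}\label{eq: collar}
\R\times W^+\cong(\R\times\d E)\times[0,\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: obstruction}]
In case (a), $V$ contains a compact regular neighborhood $N$ of a complex of
codimension $\ge3$ such that $N\to V$ is a homotopy equivalence and $\Int N$ is
covered by $\R^n$. For $n\ge5$ this follows from Stallings' embedding theorem, as
at the start of the proof of~\cite[Theorem 6.1]{B1}; for $n=4$ take a
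neighborhood of an embedded graph. So (a) reduces to (b). In case (c) we write
$V=Y\times\R$ and may assume that $Y$ is open; here $V$ is covered by $\R^n$ by
the first fact above.

\smallskip\noindent\emph{Step 1: the construction.}
In case (b) write $V=N\cup(Y\times[0,\infty))$, where $N$ is compact and $Y=\d N$.
Some loop in $Y$ is essential in $V$. Indeed, otherwise the universal cover of
$N$ would have infinitely many compact boundary components, whereas $\R^n$ has one
end. In case (c) such a loop obviously exists.

Since $\pi_1(V)$ is torsion-free and $\dim Y\ge3$, the square of this loop is
represented by an embedded circle $\g\subset Y$ that has trivial normal bundle
and infinite order in $\pi_1(V)$. In its tubular neighborhood
$S^1\times D^{n-2}$ take $B=S^1\times S^{n-4}$ with $S^{n-4}$ unknotted; if $n=4$
take $B=\g$. Then $B$ is a closed connected manifold with a tubular neighborhood
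$B\times D^2\subset Y$, and the image of $\pi_1(B)$ in $\pi_1(V)$ is
$\langle\g\rangle$. The set $B\times D^2\times[0,\infty)=B\times E$ is closed in
$V$. Let $V_0$ be the closure of its complement, and define
\[
V_\a=V_0\cup_{B\times\d E}(B\times W^+).
\]

Both $V$ and $V_\a$ deformation retract to the codimension zero submanifold
$V_0$, so they have the same tangential homotopy type. Their universal covers are
obtained from that of $V_0$ by attaching copies of $\widehat B\times E$ and
$\widehat B\times W^+$ respectively, where $\widehat B$ is $\R\times S^{n-4}$, or
$\R$ if $n=4$. By~\eqref{eq: collar}, in both cases this attaches an open collar to
the boundary. Hence $V_\a$ is covered by $\R^n$.

\smallskip\noindent\emph{Step 2: the obstruction.}
A finite cover of $V_\a$ is in turn covered by the cover $V'$ of $V_\a$ that
corresponds to $\langle\g^m\rangle$, for some $m\geq1$. By
Lemma~\ref{lem: cyclic} it suffices to show that $V'$ is not incompressible at
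infinity.

The manifold $V'$ contains a closed subset $B'\times W^+$ with frontier
$B'\times\d E$, where $B'$ is an $m$-fold cover of $B$. Put $C=B'\times T_1$.
Since $E$ is an absolute retract, the projection
$B'\times(W^+\setminus T_1)\to W\setminus T_1$ extends to a map
$f\colon V'\setminus C\to W\setminus T_1$ that sends the rest of $V'$ into $E$.
For each $k$ choose a loop in $W^+\setminus T_k$ that is nontrivial in $G_k$, and
regard it as a loop in a slice $\{x\}\times W^+$. These loops leave every compact
subset of $V'$, and they are null-homotopic in $V'$ since $W^+$ is contractible.
Their images under $f$ are nontrivial in $G_1$, so they are essential in
$V'\setminus C$.

\smallskip\noindent\emph{Step 3: an invariant.}
Let $C$ be a compact subset of a manifold $M$. Say that a loop in $M\setminus C$
\emph{escapes} if it can be freely homotoped within $M\setminus C$ off any given
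compact subset of $M$. For a component $O$ of $M\setminus C$, let $\Pi(O)$ be the
quotient of $\pi_1(O)$ by the normal subgroup generated by the escaping loops. If
$C'\supset C$ and $O'\subset O$ is a component of $M\setminus C'$, the inclusion
induces a map $\Pi(O')\to\Pi(O)$, defined up to conjugation.

Let $\mathcal P(M)$ be the set of primes $p$ with the following property. There is
a compact set $C$ such that for every compact $C'\supset C$ one can find
$O'\subset O$ as above and $a,b\in\Pi(O')$ that satisfy $a^p=b^p$ and have
distinct images in $\Pi(O)$. The set $\mathcal P(M)$ depends only on the
homeomorphism type of $M$. We finish the proof by showing $\mathcal P(V_\a)=\a$.

\smallskip\noindent\emph{Step 4: loops in $V_0$ escape.}
For $k\ge2$ define compact sets $C_k^0$ exhausting $V_0$ as follows. In case (b)
let $C_k^0=V_0\cap(N\cup Y\times[0,k])$. In case (c) let
$C_k^0=V_0\cap(Y_k\times[-k,k])$, where the compact sets $Y_k$ exhaust $Y$, contain
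$B\times D^2$ in their interiors, and have no relatively compact complementary
components.

We claim that every loop in $U_k^0=V_0\setminus C_k^0$ escapes in $U_k^0$. In case
(b) this is clear, as $U_k^0$ is a product with $(k,\infty)$. In case (c) let $t$
be the $\R$-coordinate and fix $l>k$. A loop is homotopic to a concatenation of
paths in $\{|t|>k\}$ and paths in $(Y\setminus Y_k)\times\R$ with endpoints in
$\{|t|>k\}$. Every component of $Y\setminus Y_k$ has a point outside $Y_l$. So each
path of the second kind can be homotoped, rel endpoints, to lie in $\{|t|>k\}$
except for at most one vertical segment over a point outside $Y_l$. Multiplying
$t$ by a large constant then moves the loop off $C_l^0$ within $U_k^0$.

\smallskip\noindent\emph{Step 5: computing the invariant.}
The compact sets $C_k=C_k^0\cup(B\times(W^+\cap T_k))$ exhaust $V_\a$. The
complement $U_k$ of $C_k$ is the union of $U_k^0$ and $B\times(W^+\setminus T_k)$
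along the connected set $B\times\d D^2\times(k,\infty)$. Let $U_k^*$ be the
component that contains this set. The other components lie in $U_k^0$, so they
have trivial $\Pi$ by Step 4.

Extend the projection $B\times(W^+\setminus T_k)\to W\setminus T_k$ to a map
$f_k\colon U_k\to W\setminus T_k$ that sends $U_k^0$ into the convex set
$D^2\times(k,\infty)$. For $m>k$ the maps $f_k|_{U_m}$ and $f_m$ are homotopic in
$W\setminus T_k$. The group $G_k$ is the quotient of $\pi_1(W^+\setminus T_k)$ by
the normal closure of $\d D^2$. Therefore, by van Kampen's theorem, $f_k$ induces a
surjection $\pi_1(U_k^*)\to G_k$ whose kernel is normally generated by loops in
$U_k^0$. These escape. Conversely, the image in $G_k$ of an escaping loop is
conjugate into every $G_m$, so it is trivial by Lemma~\ref{lem: roots}(1). Thus
\[
\Pi(U_k^*)\cong G_k,
\]
and the maps $\Pi(U_m^*)\to\Pi(U_k^*)$ become the inclusions $G_m\to G_k$.

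Suppose $p\in\a$, and take $C=C_2$. Given $C'\supset C$, choose $C_k\supset C'$ and
elements $a\ne b$ of $G_k$ with $a^p=b^p$. Their images in $\Pi(O')$, where
$O'\supset U_k^*$, have equal $p$th powers and remain distinct in $G_2$. So
$p\in\mathcal P(V_\a)$. Suppose $p\notin\a$. Given any $C$, take $C'=C_k\supset C$.
By Lemma~\ref{lem: roots}(2), $a^p=b^p$ forces $a=b$ in each $\Pi(O')$. So
$p\notin\mathcal P(V_\a)$.
\end{proof}

\section{A free Kleinian group with wild limit set}\label{sec: kleinian}

A discrete isometry group $\Gamma$ of $\Hy^n$ with domain of discontinuity
$\Omega\subset S^{n-1}$ is \emph{convex cocompact} if $(\Hy^n\cup\Omega)/\Gamma$ is
compact. Its convex core is then compact as well.

\begin{prop}\label{prop: wild}
There is a finitely generated, free, convex cocompact group $F$ of
orientation-preserving isometries of $\Hy^4$ whose domain of discontinuity is
connected but not simply connected.
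\end{prop}

\begin{proof}
Mazur~\cite{Maz} found a knot $\kappa\subset S^1\times S^2$ that generates the
fundamental group and on which some surgery gives a homology sphere that is not
simply connected. The meridian of $\kappa$ is nontrivial in the knot group.
Otherwise the knot group would be $\Z$, and the homology sphere would have cyclic,
hence trivial, fundamental group.

Write $S^1\times S^2=(\R^3\setminus0)/\langle\tau\rangle$ with $\tau(x)=2x$. The
preimage of $\kappa$ is a line $c(s)$, which we parametrize by arc length in the
metric $|dx|/|x|$, so that $c(s+L)=2c(s)$ for some $L>0$. For small $\eta>0$ let
$B(s)$ be the closed Euclidean ball with center $c(s)$ and radius $\eta|c(s)|$. Put
\[
\phi(s,s')=\frac{|c(s)-c(s')|}{\sqrt{|c(s)|^2+|c(s')|^2}}.
\]
The spheres $\d B(s)$ and $\d B(s')$ are orthogonal if $\phi=\eta$, and the balls
are disjoint if $\phi>\sqrt2\,\eta$. By periodicity, $\phi$ has a positive lower
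bound on each set $|s-s'|\ge\delta$. For small $s'-s>0$ it is increasing in $s'$
and equals $(1+o(1))(s'-s)/\sqrt2$, uniformly in $s$.

So there is a unique $\sigma(s)>s$ with $\phi(s,\sigma(s))=\eta$. It is continuous
in $(s,\eta)$, and $\sigma(s)-s=(\sqrt2+o(1))\eta$ as $\eta\to0$. By the
intermediate value theorem there are arbitrarily small $\eta$ for which
$\sigma^m(0)=L$ for some integer $m$. Fix one, and define balls $B_i$, $i\in\Z$, by
$B_i=B(\sigma^i(0))$ for $0\le i<m$ and $B_{i+m}=\tau B_i$.

Consecutive balls are orthogonal. Nonconsecutive balls are disjoint, since for
them $\phi\ge(2-o(1))\eta$. The interiors of the balls cover the line $c$. The
circle $\mu$ of radius $2\eta|c(0)|$ about $c(0)$ in the normal plane misses all
the balls and is a meridian of $\kappa$. Hence $\mu$ is essential in
\[
D=(\R^3\setminus0)\setminus\textstyle\bigcup_i\Int B_i .
\]

Let $r_i$ be the reflection of $\Hy^4$ in the hyperplane bounded by $\d B_i$. These
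hyperplanes form a locally finite family and bound a right-angled polyhedron $P$.
By Poincar\'e's polyhedron theorem the $r_i$ generate a discrete group
\[
\Sigma=\langle r_i\mid r_i^2=(r_ir_{i+1})^2=1\rangle
\]
with fundamental chamber $P$. A point of $P\cup D$ lies on the closures of at most
two walls, and the translates of $P\cup D$ by the finite group generated by the
corresponding reflections form a neighborhood of that point in $\Hy^4\cup S^3$.
It follows that $\Omega_0=\Sigma D$ is open in $S^3$, that $\Sigma$ acts properly
on $\Hy^4\cup\Omega_0$ with strict fundamental domain $P\cup D$, and that folding
is a retraction $\Omega_0\to D$. In particular $\mu$ is essential in $\Omega_0$.

The group $\Gamma=\Sigma\rtimes\langle\tau\rangle$ acts properly on
$\Hy^4\cup\Omega_0$ with compact quotient $(P\cup D)/\langle\tau\rangle$. So
$\Omega_0$ lies in the domain of discontinuity $\Omega$ of $\Gamma$, and this
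quotient is an open and compact subset of the connected Hausdorff space
$(\Hy^4\cup\Omega)/\Gamma$. Thus $\Omega=\Omega_0$, and $\Gamma$ is convex
cocompact.

Finally, $\Sigma$ is the amalgam of the groups
$\langle r_i,r_{i+1}\rangle\cong(\Z/2)^2$ along a line, and $\tau$ translates this
line. So $\Gamma$ is the fundamental group of a finite graph of finite groups, and
it has a finitely generated free subgroup $F$ of finite
index~\cite[II.2.6]{Ser}. We may take $F$ to preserve orientation. The limit set
is homeomorphic to the Gromov boundary of $F$, so it is totally disconnected and
its complement $\Omega$ is connected.
\end{proof}

From now on $N=(\Hy^4\cup\Omega)/F$. This is a compact orientable manifold homotopy
equivalent to a graph. The map $\pi_1(\d N)\to\pi_1(N)$ is onto, with kernel
$\pi_1(\Omega)\neq1$, so $\Int N$ is not incompressible at infinity.

\begin{rmk}
The boundary of a regular neighborhood in codimension $\ge3$ is $\pi_1$-injective.
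So the locally symmetric manifold $\Int N\times\T^{n-4}$ already violates (S),
although it is tame.
\end{rmk}

\section{Nonpositively curved manifolds that are not tame}\label{sec: with}

Let $\rho$ be a boundary defining function on $N$, and let $O\subset N$ be open. A
metric $g$ on $O\cap\Int N$ is \emph{asymptotically hyperbolic} if
$\bar g=\rho^2g$ extends smoothly to a metric on $O$ with $|d\rho|_{\bar g}=1$
along $O\cap\d N$. This condition does not depend on $\rho$. As the half-space model
shows, it holds for the metric of any convex cocompact hyperbolic manifold with
respect to its compactification by the domain of discontinuity.

\begin{lem}\label{lem: interpolation}
Let $g$ be the hyperbolic metric on $\Int N$, and let $g'$ be an asymptotically
hyperbolic metric on $O\cap\Int N$. Given a compact set $Z\subset O\cap\d N$ and
$\e>0$, there is a complete metric on $\Int N$ with curvature in $[-1-\e,-1+\e]$
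that equals $g$ outside $O$ and equals $g'$ near $Z$.
\end{lem}

\begin{proof}
Let $\chi\colon N\to[0,1]$ be a smooth function supported in $O$ and equal to $1$
near $Z$. Let $\varphi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$. For large $\lambda$ put
$\psi=\chi\cdot\varphi(-\lambda^{-1}\log\rho)$, which equals $\chi$ near $\d N$.
Define a metric $h$ on $N$ through its dual:
\[
h^*=(1-\psi)\,\bar g^{\,*}+\psi\,(\bar g')^*.
\]
The metric $\rho^{-2}h$ is complete. It equals $g'$ near $Z$, and it equals $g$
outside $O$ and wherever $\rho\ge e^{-\lambda}$.

Cover $\d N$ by finitely many charts $(x,\rho)$. At a point $z$ with
$\rho(z)=\rho_0\le e^{-\lambda}$ use the coordinates $y=(x-x(z))/\rho_0$ and
$u=\rho/\rho_0$. In them the metric is $u^{-2}\hat h$, where $\hat h$ has the same
coefficients as $h$. The matrix $\hat h(z)$ lies in a fixed compact set of positive
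definite matrices. The first and second derivatives of $\hat h$ at $z$ with respect
to $(y,u)$ are $O(\rho_0+\lambda^{-1})$, and $|du|_{\hat h(z)}=1+O(\rho_0)$ because
we interpolated dual metrics. The metric $u^{-2}\hat h(z)$ has constant curvature
$-|du|^2_{\hat h(z)}$. Hence all sectional curvatures at $z$ are
$-1+O(\lambda^{-1})$, uniformly in $z$.
\end{proof}

For a complete hyperbolic $3$-manifold $M$ we give $M\times\R$ the complete
hyperbolic metric $\cosh^2(s)\,g_M+ds^2$.

\begin{proof}[Proof of Theorem~\ref{thm: continuum}]
After rescaling, it is enough to get curvature in $[-1-\e,-1+\e]$ for arbitrarily
small $\e$. Let $k$ be the rank of $F$, and let $C$ be the convex core of $\Int N$.

\smallskip\noindent\emph{Step 1: the piece to be inserted.}
Since $\pi_1(\d N)\to\pi_1(N)$ is onto, $\d N$ contains a wedge of $k$ circles
whose inclusion into $N$ is a homotopy equivalence. Its regular neighborhood
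$Q\subset\d N$ is an orientable handlebody of genus $k$.

The figure-eight knot complement is hyperbolic and fibers over the
circle~\cite{Thu}. Its group is a discrete isometry group
$\Phi\rtimes\langle t\rangle$ of $\Hy^3$, where $\Phi$ is free of rank two. Being
nonelementary, $\Phi$ contains a Schottky subgroup $S$ of rank $k$. Put
$P=\Hy^3/S$. Its compactification $\overline P$ is a handlebody of genus $k$, which
we identify with $Q$ by a diffeomorphism.

The manifold $P\times\R=\Hy^4/S$ is convex cocompact, and its compactification $N'$
contains $\d\overline P$ as a two-sided surface in $\d N'$. So the identification
$\d\overline P=\d Q$ extends to a diffeomorphism $\iota$ from a neighborhood $O'$ of
$\d\overline P$ in $N'$ onto a neighborhood $O$ of $\d Q$ in $N$. We take $O$
disjoint from a neighborhood of $C$. Apply Lemma~\ref{lem: interpolation} with
$Z=\d Q$ and with $g'$ the image under $\iota$ of the metric of $P\times\R$. Equip
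$\Int N$ with the resulting metric. After shrinking $O'$, the map $\iota$ is an
isometry on $O'\cap(P\times\R)$.

Let $A^-\subset A\subset A^+$ be compact handlebodies, each in the interior of the
next, obtained from $\overline P$ by removing thinner and thinner open collars. As
$A^-$ grows, the closure of $(P\setminus A^-)\times\R$ in $N'$ shrinks to
$\d\overline P$. So we may assume that this closure lies in $O'$, and that the
interior of $A^-$ contains the convex core $C'$ of $P$. Define
\[
X=\Int N\setminus\iota\bigl((P\setminus A)\times\R\bigr).
\]
This is a manifold with boundary $\d A\times\R$, and $\Int N$ is obtained from it by
attaching an open collar. It contains a neighborhood of $C$ with the original
hyperbolic metric. The inclusion $\d A\times\{0\}\to X\subset N$ is homotopic to
$\d Q\subset N$, and $Q\to N$ is a homotopy equivalence. Therefore the inclusion
$\d A\times\{0\}\to X$ extends to a homotopy equivalence $j\colon A\to X$.

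\smallskip\noindent\emph{Step 2: infinitely many sites.}
By M.~Hall's theorem~\cite{Hal}, the finitely generated subgroup $S$ is an
intersection of finite index subgroups of $\Phi$. Since $A^+$ is compact, one of
these subgroups $\Phi_1$ has the property that the covering
$P\to M=\Hy^3/\Phi_1$ is injective on $A^+$; compare~\cite[Lemma 1.4]{Sco}. Let $r$
be the rank of the free group $\Phi_1$.

Some positive power of $t$ normalizes $\Phi_1$, and so generates a properly
discontinuous isometric $\Z$-action on $M$. Passing to a further power, we obtain a
locally finite family of disjoint isometric copies $A_i^+\subset M$ of $A^+$, indexed
by $i\in\Z$. Let $A_i\subset A_i^+$ be the copy of $A$, and let $S_i\le\Phi_1$ be the
image of $\pi_1(A_i)$, which is defined up to conjugacy.

\smallskip\noindent\emph{Step 3: the manifolds.}
Given $\b\subset\Z$, form $M_\b$ from $M\times\R$ by replacing $A_i\times\R$ with a
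copy $X_i$ of $X$ for every $i\in\b$. The gluing is along $\d A_i\times\R$. The
metrics of $M\times\R$ and $\Int N$ agree on the two-sided neighborhood
$(A^+\setminus A^-)\times\R$ of this hypersurface. So $M_\b$ has a smooth metric with
curvature in $[-1-\e,-1+\e]$. That neighborhood has width bounded below. Hence, for a
fixed $\delta>0$, every $\delta$-ball of $M_\b$ is isometric to a $\delta$-ball in one
of the complete manifolds $M\times\R$ and $\Int N$. Thus $M_\b$ is complete.

The maps $j$ on the $A_i$ with $i\in\b$, together with the inclusion of the rest of
$M\times\{0\}$, define a homotopy equivalence $M\to M_\b$. We use it to identify
$\pi_1(M_\b)$ with $\Phi_1$. The manifold $M_\b$ is orientable, since each $X_i$ is
orientable and is attached along a connected boundary. Orientable vector bundles over
a graph are trivial, so all the $M_\b$ lie in the tangential homotopy type named in
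the theorem.

\smallskip\noindent\emph{Step 4: counting.}
Let $M_{\b,i}$ be the cover of $M_\b$ that corresponds to $S_i$.

If $i\in\b$, the copy of $C$ in $X_i$ is locally convex and has fundamental group
$S_i$. Apply Lemma~\ref{lem: convex} to it, and also to $C$ in the hyperbolic
manifold $\Int N$. This shows that $M_{\b,i}$ is homeomorphic to $\Int N$, which is
not incompressible at infinity.

If $i\notin\b$, the same argument applies to the copy of $C'\times\{0\}$ in
$A_i\times\R$, and shows that $M_{\b,i}$ is homeomorphic to $P\times\R$. This is the
interior of a boundary connected sum of copies of $S^1\times D^3$, and so is
incompressible at infinity.

Now suppose that a homeomorphism $M_{\b'}\times\T^m\to M_\b\times\T^m$ induces the
automorphism $\theta$ of $\Phi_1\times\Z^m$. Then $\b'$ is the set of all $i$ for
which the cover of $M_\b\times\T^m$ corresponding to $\theta(S_i\times\Z^m)$ is not
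incompressible at infinity. So $\b'$ is determined by $\b$, $m$ and $\theta$. A
finitely generated group has only countably many automorphisms. Consequently the
equivalence relation ``$M_\b\times\T^m$ and $M_{\b'}\times\T^m$ are homeomorphic for
some $m\geq0$'' on the subsets of $\Z$ has countable classes. It therefore has a
continuum of classes, and we choose one $\b$ from each.
\end{proof}

\begin{rmk}
One can start instead from a closed fibered hyperbolic $3$-manifold, and replace
Hall's theorem by Scott's theorem for surface groups~\cite{Sco}. The same proof then
gives a continuum of negatively pinched $4$-manifolds that are not tame and are
homotopy equivalent to one closed surface.
\end{rmk}

\appendix

\section{Roots in the groups of Whitehead manifolds}\label{sec: roots}

Here we prove Lemma~\ref{lem: roots}. The manifold $W\setminus\Int T_k$ is a chain of
pieces glued along tori, alternately cable spaces and exteriors of the Whitehead
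link. We recall their fundamental groups.

The Whitehead link complement is hyperbolic of finite volume~\cite{Thu}. In its group
the centralizer of a nontrivial element is torsion-free abelian. The peripheral
subgroups are the stabilizers of the parabolic fixed points, and the stabilizers of
distinct points intersect trivially.

The cable space $T'_l\setminus\Int T_l$ is Seifert fibered over an annulus with one
cone point of order $q=q_l$. Its group is a central extension of
$\langle x,y\mid x^q\rangle=\Z/q*\Z$ by an infinite cyclic group. The two peripheral
subgroups are the preimages of the maximal cyclic subgroups $\langle y\rangle$ and
$\langle xy\rangle$.

All the tori are incompressible. So $G_k$ is the fundamental group of a graph of
groups over a ray, with edge groups $\Z^2$, and $G_{k+1}\to G_k$ is an injective map of
nontrivial groups. Consider the action of $G_k$ on the Bass--Serre tree. A geodesic of
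length three passes through a vertex of Whitehead type along two distinct edges.
Therefore
\begin{equation}\label{eq: acyl}
\text{only the identity fixes a geodesic of length three pointwise.}
\end{equation}

\begin{proof}[Proof of \textup{(1)}]
An element $g\in G_k$ is carried by a finite initial segment of the ray, so it
preserves a subtree lying over that segment. If $g$ is conjugate into $G_m$, it also
preserves a subtree lying over the tail of the ray that corresponds to $G_m$. For
large $m$ these subtrees are at distance $\ge3$. The element $g$ fixes the shortest
path between them, so $g=1$ by~\eqref{eq: acyl}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
If $p\in\a$, choose $l\ge k$ with $q_l=p$. In the group of the corresponding cable
space let $\tilde x,\tilde y$ be lifts of $x,y$. Then $\tilde x^p$ is central, so the
distinct elements $a=\tilde x$ and $b=\tilde y\tilde x\tilde y^{-1}$ have the same
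$p$th power.

Let $p\notin\a$. Each vertex group has two properties: $p$th roots are unique, and an
element whose $p$th power lies in a peripheral subgroup lies in that subgroup. For the
Whitehead link group both follow from the facts recalled above. For a cable space they
hold in $\Z/q*\Z$ because $p\ne q$, and they pass to the extension because its kernel
is central and torsion-free.

Suppose that $a^p=b^p=c$ in $G_k$. If $c$ fixes no vertex of the tree, then $a$ and
$b$ translate the axis of $c$ by the same amount in the same direction. So $a^{-1}b$
fixes that axis pointwise, and $a=b$ by~\eqref{eq: acyl}.

If $c$ fixes a vertex $v$, then $a$ also fixes some vertex $w$, and $c$ fixes the path
from $w$ to $v$. Applying the second property to the edges of this path in turn shows
that $a$ fixes $v$. Likewise $b$ fixes $v$, and $a=b$ by uniqueness of $p$th roots in
the stabilizer of $v$.
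\end{proof}

\end{document}
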